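\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\mass}{\mathfrak m}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathbb U}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\hD}{\widehat D}

\begin{document}
\title{Positive mass theorems of Llarull type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a closed oriented Riemannian manifold. We prove a positive mass theorem, with rigidity, for complete manifolds which have an end asymptotic to $N\times\mathbb H^r$ and a $1$-Lipschitz spin map to $N$. The curvature operator of $N$ only has to be bounded below by an explicit negative constant. This constant is optimal, and every $N$ is admissible once the hyperbolic factor is sufficiently curved. Scalar curvature rigidity follows for $\mathbb S^k\times\mathbb H^r$, and for products of hyperbolic spaces, under deformations which do not shrink the complementary factor. We also treat ends asymptotic to $N\times\mathbb R^r$ when $N$ has nonnegative curvature operator, with no condition on the Euler characteristic. For $\mathbb S^k\times\mathbb R^r$ we remove the spin assumption.
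\end{abstract}
\maketitle

\section{Introduction}
There are two classical kinds of rigidity under a lower scalar curvature bound. In positive curvature one fixes a comparison map. Llarull \cite{Llarull} proved that a $1$-Lipschitz map of non-zero degree from a closed spin manifold with $R\ge k(k-1)$ to the unit sphere $\mathbb S^k$ is an isometry. Goette and Semmelmann \cite{GS} extended this to targets with nonnegative curvature operator and non-zero Euler characteristic, and Wang-Wang-Xie-Zhu \cite{WWXZ} removed the spin assumption for the sphere. In zero and negative curvature one fixes the geometry at infinity instead, and rigidity comes from a positive mass theorem \cite{Witten,MinOo,AD,Wang,CH}.

A product of a compact and a noncompact model involves both mechanisms. If the noncompact factor is a line, then no asymptotic condition is needed.

\begin{theorem}[{\cite[Theorem 1.3]{GZhu}}]\label{thm:line}
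Let $k\ge2$, and let $M^{k+m+1}$ be complete, connected and oriented, with $R_M\ge k(k-1)$. If $M$ has a smooth proper map of non-zero degree to $\mathbb S^k\times\mathbb T^m\times\mathbb R$ whose first component is $1$-Lipschitz, then $M$ is the Riemannian product of $\mathbb S^k$, a flat torus and $\mathbb R$.
\end{theorem}

For a Euclidean factor of dimension $r\ge2$ this fails, as the product of a sphere and a paraboloid shows \cite[Example 1.4]{HSS}. What survives in \cite{GZhu} is a bound for the scalar curvature at infinity. We show that rigidity is restored, in the form of a positive mass theorem, once the end is prescribed. Our main result concerns a hyperbolic factor. In that case the compact factor can be arbitrary.

Throughout, $(N^k,g_N)$ is closed, connected and oriented, and $H=\mathbb H^r_\kappa$ is the simply connected space of constant curvature $-\kappa^2$. We assume $r\ge2$ if $\kappa>0$ and $r\ge3$ if $\kappa=0$. Let $\rho$ be the distance from a point $o\in H$, and put
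$$
n=k+r,\qquad g_0=g_N+g_H,\qquad R_0=R_N-r(r-1)\kappa^2 .
$$
We regard $R_0$ as a function on $N$. For a symmetric tensor $h$ on $N\times H$, let $h'$ denote the part of $h$ having at least one entry tangent to $N$.

\begin{definition}\label{def:asym}
Let $(M^n,g)$ be complete, connected and oriented, and let $f:M\to N$ be smooth. We call $(M,g,f)$ \emph{asymptotic to $N\times H$} if a closed subset $\E\subset M$ is identified with $N\times\{\rho\ge\rho_0\}$ by a diffeomorphism, $f|_\E$ is the projection, and $h=g-g_0$ satisfies
\begin{align*}
|h|+|\nabla h|+|\nabla^2h|&=O(e^{-\tau\kappa\rho}),&&\tau>r/2,&&\text{if }\kappa>0,\\
|h|+\rho|h'|+\rho|\nabla h|+\rho^2|\nabla^2h|&=O(\rho^{-\tau}),&&\tau>(r-2)/2,&&\text{if }\kappa=0 .
\end{align*}
For $p\in H$ put $V=\cosh(\kappa\, d(p,\cdot))$. With all operations taken in $g_0$, define
$$
\U(h)=V(\dv h-d\tr h)-h(\nabla V,\cdot)+(\tr h)\,dV,\qquad
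\mass_p=\lim_{T\to\infty}\int_{\{\rho=T\}}\U(h)(\partial_\rho).
$$
\end{definition}

Nothing is assumed about $M\setminus\E$, which may contain other ends. If $N$ is a point, then $\mass_p$ is the usual mass up to normalization \cite{Bartnik,CH}. For $\kappa=0$ we write $\mass=\mass_p$. Under the hypotheses of our theorems the limit exists in $(-\infty,\infty]$, see Lemma \ref{lem:mass}.

We call $f$ \emph{spin} if $TM\oplus f^*TN$ has a spin structure which on $\E$ is the standard one, described in Section \ref{sec:boundary}. For $r\ge3$ this just means $w_2(M)=f^*w_2(N)$, because every class in $H^1(\E;\mathbb Z_2)$ is pulled back from $N$. The projection $N\times H\to N$ is always spin. Our curvature hypothesis is the following.
\begin{itemize}
\item[(C)] $N=N_1\times\dots\times N_l$ is a Riemannian product, possibly with $l=1$. The curvature operator of $N_j$ is at least $-K_j$, where $K_j\ge0$ is a constant and
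$$(\dim N_j-1)K_j\le r\kappa^2 .$$
\end{itemize}

\begin{theorem}\label{thm:hyp}
Let $\kappa>0$, and let $N$ satisfy \textup{(C)}. Suppose that $(M,g,f)$ is asymptotic to $N\times\mathbb H^r_\kappa$, that $f$ is spin and $1$-Lipschitz, and that $R_g\ge R_0\circ f$. Then $\mass_p\ge0$ for every $p$.

If $(\dim N_j-1)K_j<r\kappa^2$ for all $j$ and $\mass_p=0$ for some $p$, then there is an isometry $M\to N\times\mathbb H^r_\kappa$ whose first component is $f$.
\end{theorem}

Any given $N$ satisfies (C) when $\kappa$ is large. Round spheres and all other compact symmetric spaces satisfy it for every $\kappa$. No condition is imposed on a map to the hyperbolic factor.

\begin{theorem}\label{thm:flat}
Suppose that $(M,g,f)$ is asymptotic to $N\times\mathbb R^r$ with $r\ge3$, that $f$ is $1$-Lipschitz, and that $R_g\ge R_N\circ f$. Assume one of the following.
\begin{itemize}
\item[(i)] $N$ has nonnegative curvature operator and $f$ is spin.
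\item[(ii)] $N=\mathbb S^k$ with $k\ge2$, and $M\setminus\E$ is precompact.
\end{itemize}
Then $\mass\ge0$. If $\mass=0$, then there is an isometry $M\to N\times\mathbb R^r$ whose first component is $f$.
\end{theorem}

Case (ii) holds in all dimensions without a spin assumption. In case (i) the Euler characteristic of $N$ plays no role, so odd dimensional $N$ are included. For closed manifolds, comparison theorems in odd dimensions have required additional structure, as in \cite{LZ,FSS}.

\begin{corollary}\label{cor:products}
Let $r\ge2$, $\kappa>0$ and $Y=Y_1\times\dots\times Y_l$. Suppose that each $Y_j$ is a Euclidean space, a closed simply connected manifold with nonnegative curvature operator, or a hyperbolic space $\mathbb H^{k_j}_{\kappa_j}$ with $(k_j-1)\kappa_j^2<r\kappa^2$. Let $g$ be a metric on $Y\times\mathbb H^r_\kappa$ which equals the product metric $g_0$ outside a compact set. If $R_g\ge R_{g_0}$ and the projection to $Y$ is $1$-Lipschitz for $g$, then $g$ is isometric to $g_0$.
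\end{corollary}

In a product with several hyperbolic factors, the numerical condition holds as soon as $\mathbb H^r_\kappa$ is chosen to be a factor maximizing $r\kappa^2$. The next result shows that the constant in (C) is optimal for hyperbolic $N$, and that the Lipschitz condition cannot be relaxed.

\begin{proposition}\label{prop:sharp}
Let $\kappa\ge0$ and $\Ric_N=\theta g_N$ with $k\ge1$ and $\theta\ne-r\kappa^2$. For each $\varepsilon_0>0$ there is a metric $g$ on $N\times H$, asymptotic to $g_0$, with $R_g=R_0$ and $\mass_o<0$. The projection to $N$ is $1$-Lipschitz if $\theta<-r\kappa^2$, and $(1+\varepsilon_0)$-Lipschitz if $\theta>-r\kappa^2$.
\end{proposition}

Positive mass theorems for ends $N\times\mathbb R^r$ go back to Dai \cite{Dai}, who used a parallel spinor on $N$. See also Minerbe \cite{Minerbe} and Dai-Sun \cite{DS}. Listing \cite{Listing} studied hyperbolic products under hypotheses of a different kind. The theorem of Ammann-Gro\ss e \cite{AG} for such products concerns another mass, defined by the Green function of the conformal Laplacian.

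\begin{remark}
We do not remove the spin assumption from Theorem \ref{thm:hyp}, and we do not treat its equality case at the borderline of (C). The question raised in \cite{WWXZ}, whether Llarull's theorem holds for area non-increasing maps from nonspin manifolds, is not addressed here.
\end{remark}

We now outline the proof of Theorem \ref{thm:hyp}. It follows Witten's method \cite{Witten}, on the twisted spinor bundle of \cite{Llarull,GS}. The imaginary Killing connection of \cite{MinOo} cannot be used as it stands. It has to act only in the hyperbolic directions, and $M$ has no such splitting. We use instead
$$
\hn_X=\nabla_X+\frac\kappa2\bigl(\ii\,c(X)+\bar c(df\,X)\bigr),
$$
where $c$ and $\bar c$ are the Clifford multiplications of $TM$ and $f^*TN$. On the relevant spinors of the model the two new terms cancel along $N$, much as the flux term in supergravity distinguishes the two factors of a product background. The form $df$ is closed, so no derivative of $df$ appears in the Witten identity. The potential gains a nonnegative term proportional to $r\kappa^2$, which absorbs the negative curvature of $N$. The associated Dirac operator has a definite imaginary part, so it can be inverted without index theory.

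Theorem \ref{thm:flat}(ii) is reduced to the closed obstruction of \cite{GZhu} by a spectral form of Lohkamp's compactification \cite{Lohkamp}, compare \cite{DS}. For the equality case we enlarge the metric in a direction of negative Ricci curvature, as in \cite{JZhu,GZhu}, and then apply the Bochner formula as in \cite{Bartnik,Minerbe}.

Section \ref{sec:mass} discusses the mass and a splitting criterion. Section \ref{sec:connection} contains the Witten identity and the estimate of its potential, and Section \ref{sec:boundary} identifies the boundary term. The spin results are proved in Section \ref{sec:spin} and the nonspin result in Section \ref{sec:nonspin}. Section \ref{sec:examples} proves Corollary \ref{cor:products} and Proposition \ref{prop:sharp}.

\section{The mass and a splitting criterion}\label{sec:mass}
\subsection{The mass}
Put $\epsilon=e^{-\tau\kappa\rho}$ if $\kappa>0$ and $\epsilon=\rho^{-\tau-1}$ if $\kappa=0$. Then $V\epsilon^2$ is integrable on $\E$, and
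$$
|\nabla h|+|h'|+\kappa|h|=O(\epsilon),\qquad |h||\nabla^2h|=O(\epsilon^2).
$$
Fix a smooth function $\chi:\mathbb R\to[0,1]$ which vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$, and put $\chi_L=\chi(\rho/L)$. The tensors $\chi_Lh$ and $(1-\chi_L)h$ satisfy the decay conditions uniformly for large $L$. We also fix a smooth function $\zeta$ on $M$, supported in the interior of $\E$ and equal to $1$ on $\{\rho\ge\rho_0+1\}$. Let
$$
\beta=\Ric_N+r\kappa^2g_N,
$$
viewed as a tensor on $N\times H$. Condition (C) implies $\beta\ge0$.

\begin{lemma}\label{lem:mass}
Let $DR(h)=\dv\dv h-\Delta\tr h-\langle\Ric_{g_0},h\rangle$. Then
\begin{equation}\label{eq:lin}
R_g-R_0=DR(h)+O(\epsilon^2),\qquad \dv\U(h)=V\bigl(DR(h)+\langle\beta,h\rangle\bigr).
\end{equation}
If $\beta\ge0$, $f$ is $1$-Lipschitz and $R_g\ge R_0\circ f$, then $\mass_p$ exists in $(-\infty,\infty]$. If it is finite, then $\dv\U(h)$ and $V\langle\beta,h\rangle$ are integrable.
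\end{lemma}
\begin{proof}
The nonlinear terms of $R_g$ are bounded by a multiple of $|h||\nabla^2h|+|\nabla h|^2$, apart from those in $\tr_g\Ric_{g_0}$. The latter are $O(|h'|^2+\kappa^2|h|^2)$. This gives the first formula. Next,
$$
\dv\U(h)=V(\dv\dv h-\Delta\tr h)-\langle\nabla^2V,h\rangle+\Delta V\tr h,
$$
and the second formula follows from $\nabla^2V=\kappa^2Vg_H$. If $f$ is $1$-Lipschitz, then $h\ge0$ on $TN$. Hence $\dv\U(h)$ is the sum of the nonnegative functions $V(R_g-R_0)$ and $V\langle\beta,h\rangle$ and of an integrable function.
\end{proof}

\subsection{Euclidean ends}
In this subsection $\kappa=0$, and $x_1,\dots,x_r$ are the coordinates of $\mathbb R^r$.

\begin{lemma}\label{lem:limit}
Let $\sigma_0$ be a smooth section of a vector bundle with metric connection over $M$, with $|\nabla\sigma_0|=O(\epsilon)$ on $\E$. Suppose that $\|\nabla(\sigma_0+\varphi_\ell)\|_{L^2}\to0$ for a sequence $\varphi_\ell\in C_c^\infty$. Then there is a parallel section $\sigma$ with $|\sigma-\sigma_0|\to0$ as $\rho\to\infty$.
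\end{lemma}
\begin{proof}
Since $r\ge3$, the inequalities of Kato and Hardy give $\int_\E\rho^{-2}|\varphi|^2\le C\int_\E|\nabla\varphi|^2$ for $\varphi\in C_c^\infty(M)$. Together with the Poincar\'e inequality on connected precompact domains, this shows that $\varphi_\ell$ converges in $H^1_{\rm loc}(M)$ to a section $\varphi$ with $\varphi/\rho\in L^2(\E)$. The section $\sigma=\sigma_0+\varphi$ is parallel, so $|\nabla\varphi|=O(\rho^{-\tau-1})$. Hence $|\varphi|$ has a limit at infinity. It is zero because $1/\rho\notin L^2(\E)$.
\end{proof}

\begin{lemma}\label{lem:split}
Suppose that $f$ is $1$-Lipschitz and that $M$ has parallel $1$-forms $\xi_1,\dots,\xi_r$ with $|\xi_\mu-dx_\mu|\to0$ as $\rho\to\infty$. Then there is an isometry $M\to N\times\mathbb R^r$ with first component $f$.
\end{lemma}
\begin{proof}
The forms $\xi_\mu$ are orthonormal. Every loop in $\E$ can be moved into $N\times\{x\}$ with $|x|$ arbitrarily large, so their periods on $\E$ vanish. Thus $\xi=db$ for a map $b:\E\to\mathbb R^r$. Since $db-dx\to0$, the map $(f,b)$ is a diffeomorphism from a neighborhood of infinity in $\E$ onto a set $N\times\{|t|>T\}$. The level sets $F_t$ of $b$ in this neighborhood are closed leaves of $\ker\xi$. The maps $f|_{F_t}:F_t\to N$ are diffeomorphisms whose bi-Lipschitz constants tend to $1$.

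Let $F$ be one of these leaves. The commuting isometric flows of the fields $\xi_\mu^\sharp$ define a local isometry $\Phi:F\times\mathbb R^r\to M$. Its domain is complete, so it is a covering. After translating the parameter, $\Phi$ maps $F\times\{t\}$ isometrically onto $F_t$ for $|t|>T$. It follows that $\operatorname{Vol}F=\operatorname{Vol}N$.

Each map $f\circ\Phi(\cdot,t)$ is $1$-Lipschitz of degree $\pm1$, hence is an isometry. A linear contraction which maps a subspace isometrically onto its target vanishes on the orthogonal complement of that subspace. So $f\circ\Phi$ does not depend on $t$. Deck transformations of $\Phi$ preserve $f\circ\Phi$ and $dt$, and are therefore translations in $t$. They are trivial because $\Phi$ is injective on $F\times\{|t|>T\}$.
\end{proof}

\section{A Killing connection associated with a map}\label{sec:connection}
\subsection{The Witten identity}
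Let $f:M\to N$ be spin, and let $W$ be the complex spinor bundle of $TM\oplus f^*TN$, with its induced connection $\nabla$. The Clifford multiplications $c(X)$ for $X\in TM$ and $\bar c(Z)$ for $Z\in f^*TN$ are skew-Hermitian and anticommute with each other. For an orthonormal frame $e_i$ of $TM$ write $c_i=c(e_i)$. The Dirac operator $D=\sum c_i\nabla_i$ satisfies
\begin{equation}\label{eq:Lich}
D^2=\nabla^*\nabla+\frac{R_g}4+\mathcal R^f,\qquad
\mathcal R^f=-\frac12\sum_\gamma\vartheta_\gamma\,c(f^*\omega_\gamma)\,\bar c(\omega_\gamma).
\end{equation}
Here the $2$-forms $\omega_\gamma$ are an orthonormal eigenbasis of the curvature operator of $N$, with eigenvalues $\vartheta_\gamma$, and $c(e^i\wedge e^j)=c_ic_j$ for $i\ne j$. Define
$$
A(X)=\frac\kappa2\bigl(\ii\,c(X)+\bar c(df\,X)\bigr),\qquad \hn=\nabla+A,\qquad \hD=\sum_ic_i\hn_i ,
$$
and write $A_i=A(e_i)$ and $\sigma_{ij}=\frac12[c_i,c_j]$.

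\begin{proposition}\label{prop:Witten}
The vector field $B(\psi)=\sum_{i,j}\operatorname{Re}\langle\sigma_{ij}\hn_j\psi,\psi\rangle e_i$ satisfies
\begin{equation}\label{eq:Witten}
\dv B(\psi)=|\hn\psi|^2-|\hD\psi|^2+\langle\mathcal P\psi,\psi\rangle,
\end{equation}
where $\mathcal P=\frac14R_g+\mathcal R^f+\mathcal A$ and $\mathcal A=\sum_{i\ne j}c_ic_jA_iA_j$.
\end{proposition}
\begin{proof}
Differentiate in a synchronous frame and replace $\nabla_i$ by $\hn_i-A_i$. Summing over $i$ and $j$, we get
$$
\dv B=\operatorname{Re}\Bigl(\langle\sigma_{ij}\hn_j\psi,\hn_i\psi\rangle+\langle\sigma_{ij}\hn_i\hn_j\psi,\psi\rangle-\langle(\sigma_{ij}A_i+A_i^*\sigma_{ij})\hn_j\psi,\psi\rangle\Bigr).
$$
The last term vanishes. Indeed, $\ii c_i$ is Hermitian and anticommutes with $\sigma_{ij}$, whereas $\bar c(df\,e_i)$ is skew-Hermitian and commutes with $\sigma_{ij}$. Since $\sigma_{ij}=c_ic_j+\delta_{ij}$, the first term equals $|\hn\psi|^2-|\hD\psi|^2$.

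The identity of $TM$ and the form $df$ are covariantly closed, so $d^\nabla A=0$. Thus the curvature of $\hn$ is
\begin{equation}\label{eq:curv}
\widehat R(e_i,e_j)=R^W(e_i,e_j)+[A_i,A_j].
\end{equation}
By \eqref{eq:Lich}, the second term is $\frac12\langle\sigma_{ij}\widehat R(e_i,e_j)\psi,\psi\rangle=\langle\mathcal P\psi,\psi\rangle$.
\end{proof}

\subsection{The potential}
Choose orthonormal bases $e_i$ of $T_xM$ and $\varepsilon_a$ of $T_{f(x)}N$ such that $df\,e_a=\lambda_a\varepsilon_a$ with $\lambda_a\ge0$ for $a\le k$, and $df\,e_i=0$ for $i>k$. Put
$$
\bar c_a=\bar c(\varepsilon_a),\qquad s_a=-\ii c_a\bar c_a,\qquad y_a=1-\lambda_as_a,\qquad y_i=1\quad(i>k).
$$
The $s_a$ are commuting Hermitian involutions, and $s_a$ commutes with $c_i$ for $i\ne a$. The operator
$$
S=\sum_{a\le k}y_a=k+\ii\sum_ic_i\,\bar c(df\,e_i)
$$
is independent of the bases. From $\bar c_a=-\ii c_as_a$ we obtain $A_i=\frac{\ii\kappa}2c_iy_i$. Since $(c_ic_j)^2=-1$ for $i\ne j$, this gives
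\begin{equation}\label{eq:A}
\hD=D-\frac{\ii\kappa}2(r+S),\qquad
\mathcal A=\frac{\kappa^2}4\Bigl(r(r-1)+2rS+\sum_{a\ne b}y_ay_b\Bigr).
\end{equation}
In particular, in any orthonormal frame,
\begin{equation}\label{eq:A2}
\langle\mathcal A\psi,\psi\rangle=\frac{\kappa^2}4|(r+S)\psi|^2-\sum_i|A_i\psi|^2 .
\end{equation}

To handle $\mathcal R^f$ we complete the square as in \cite{GS}. Let $T_\gamma=c(f^*\omega_\gamma)+\bar c(\omega_\gamma)$. Its two summands commute and are skew-Hermitian. The Bianchi identity says that $\sum\vartheta_\gamma\omega_\gamma\wedge\omega_\gamma=0$. Hence
\begin{equation}\label{eq:GS}
\mathcal R^f=\frac14\sum_\gamma\vartheta_\gamma T_\gamma^*T_\gamma-\frac{R_N}8-\frac14\sum_{a<b}\lambda_a^2\lambda_b^2\sec_N(\varepsilon_a,\varepsilon_b).
\end{equation}
This identity is algebraic, and holds for any curvature tensor in place of that of $N$.

Let $k_j=\dim N_j$, and define $S_j$ in the same way as $S$, using the component $f_j:M\to N_j$. Then $S=\sum_jS_j$.

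\begin{proposition}\label{prop:potential}
If $f$ is $1$-Lipschitz and \textup{(C)} holds, then $S_j\ge0$ and
$$
\mathcal P\ge\frac14(R_g-R_0\circ f)+\frac12\sum_j\bigl(r\kappa^2-(k_j-1)K_j\bigr)S_j .
$$
\end{proposition}
\begin{proof}
Since $\lambda_a\le1$, the commuting operators $y_a$ are nonnegative. So $S\ge0$, and \eqref{eq:A} gives
$$
\mathcal A\ge\tfrac14r(r-1)\kappa^2+\tfrac12r\kappa^2S .
$$
We have $\mathcal R^f=\sum_j\mathcal R^{f_j}$. Fix $j$, and let $\lambda_a$, $s_a$ and $y_a$ now refer to the $1$-Lipschitz map $f_j$. In particular $S_j\ge0$.

Write the curvature operator of $N_j$ as $\mathsf R'-K_j\operatorname{Id}$ with $\mathsf R'\ge0$. By \eqref{eq:GS}, the contribution of $\mathsf R'$ to $\mathcal R^{f_j}$ is at least $-\frac14\bigl(R_{N_j}+k_j(k_j-1)K_j\bigr)$. By \eqref{eq:Lich} and $c_ac_b\bar c_a\bar c_b=s_as_b$, the contribution of $-K_j\operatorname{Id}$ is $\frac14K_j\sum_{a\ne b}(1-y_a)(1-y_b)$. Therefore
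$$
\mathcal R^{f_j}+\frac{R_{N_j}}4\ge-\frac{K_j}4\sum_{a\ne b}(y_a+y_b-y_ay_b)\ge-\frac12(k_j-1)K_jS_j .
$$
Summing over $j$ and adding the bound for $\mathcal A$ proves the proposition.
\end{proof}

\section{The boundary term}\label{sec:boundary}
\subsection{Parallel sections on the model}
On $N\times H$, with $f$ the projection, we have $TM\oplus f^*TN=TN\oplus TN\oplus TH$. The diagonal homomorphism $SO(k)\to SO(2k)$ lifts to $\operatorname{Spin}(2k)$, and $TH$ has a unique spin structure. Together these define the \emph{standard} spin structure. Let
$$
W_0=\ker S=\{\psi:\ \bar c(Z)\psi=-\ii c(Z)\psi\ \text{ for all }Z\in TN\}.
$$
This is the common $+1$ eigenbundle of the $s_a$. It is parallel, and it is preserved by $c(X)$ for $X\in TH$. Its rank $q$ is positive, because $c_a$ exchanges the eigenspaces of $s_a$ and commutes with the other $s_b$.

The generators $c_ac_b+\bar c_a\bar c_b$ of the diagonal $SO(k)$ annihilate $W_0$. So $W_0$, with its connection, is pulled back from a bundle of Clifford modules over $H$. On $W_0$ we have $A(Z)=0$ for $Z\in TN$, and $A(X)=\frac{\ii\kappa}2c(X)$ for $X\in TH$. For orthonormal $X,X'\in TH$,
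$$
R^W(X,X')=\tfrac{\kappa^2}2c(X)c(X')=-[A(X),A(X')].
$$
Thus $\hn$ is flat on $W_0$, and every $\sigma$ in the fiber over $p$ extends to a $\hn$-parallel section $\psi$ which is constant along $N$.

Along the geodesic from $p$ with unit velocity $v$, this section is $\exp(-\frac{\ii\kappa t}2c(v))\sigma$ in a parallel frame. Hence
\begin{equation}\label{eq:norm}
|\psi|^2=\cosh(\kappa t)|\sigma|^2-\sinh(\kappa t)\langle\ii c(v)\sigma,\sigma\rangle .
\end{equation}
As $r\ge2$, the trace of $c(v)$ on $W_0$ is zero. So an orthogonal basis of vectors of length $q^{-1/2}$ gives $\hn$-parallel sections $\psi_1,\dots,\psi_q$ with
$$
\sum_\alpha|\psi_\alpha|^2=V .
$$

\subsection{Identification with the mass}
Let $\tilde h$ be $h$ or $\chi_Lh$, and put $\tilde g=g_0+\tilde h$. Let $P$ be the positive $g_0$-symmetric endomorphism with $\tilde g(P\cdot,P\cdot)=g_0$. The isometry $P\oplus\operatorname{id}$ identifies the bundles $W$ of $g_0$ and $\tilde g$ over $\E$. Under this identification the two spinor connections differ by $O(|\nabla\tilde h|)$, see \cite{BG}.

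\begin{lemma}\label{lem:expansion}
Let $\psi$ be one of the $\psi_\alpha$. For the metric $\tilde g$, and uniformly in $L$,
$$
|\hn\psi|=O(\epsilon)|\psi|,\qquad
\langle\mathcal P\psi,\psi\rangle=\frac14\bigl(DR(\tilde h)+\langle\beta,\tilde h\rangle+O(\epsilon^2)\bigr)|\psi|^2 .
$$
Both quantities vanish wherever $\tilde h$ vanishes identically.
\end{lemma}
\begin{proof}
The connections $\hn$ of $\tilde g$ and $g_0$ differ by $O(|\nabla\tilde h|+\kappa|\tilde h|)$. This gives the first estimate.

Choose $g_0$-orthonormal bases $\varepsilon_a$ of $TN$ and $\varepsilon_\mu$ of $TH$, and use the $\tilde g$-orthonormal frame $e_i=P\varepsilon_i$. The operators $c_i$ are then those of the model, so $\bar c_b\psi=-\ii c_b\psi$. Moreover $df\,e_i=\sum_bP_{bi}\varepsilon_b$, where
$$
P_{ab}=\delta_{ab}-\tfrac12\tilde h_{ab}+O(\epsilon^2),\qquad P_{b\mu}=O(\epsilon),\qquad \tilde h_{ab}=O(\epsilon).
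$$
It follows that $S\psi=k\psi+\sum_{i,b}P_{bi}c_ic_b\psi$. Hence
$$
|S\psi|=O(\epsilon)|\psi|,\qquad \langle S\psi,\psi\rangle=\bigl(\tfrac12\tr_N\tilde h+O(\epsilon^2)\bigr)|\psi|^2 .
$$
Also $A_i\psi=\frac{\ii\kappa}2c\bigl(e_i-\sum_bP_{bi}e_b\bigr)\psi$, so $\sum_i|A_i\psi|^2=\frac{\kappa^2}4(r+O(\epsilon^2))|\psi|^2$. Now \eqref{eq:A2} yields
$$
\langle\mathcal A\psi,\psi\rangle=\tfrac{\kappa^2}4\bigl(r(r-1)+r\tr_N\tilde h+O(\epsilon^2)\bigr)|\psi|^2 .
$$

In \eqref{eq:GS} we have $|T_\gamma\psi|=O(\epsilon)|\psi|$. Since $df\,df^*=\operatorname{Id}-\tilde h|_{TN}+O(\epsilon^2)$, the last sum in \eqref{eq:GS} equals $\frac12R_N-\langle\Ric_N,\tilde h\rangle+O(\epsilon^2)$. Thus
$$
\langle\mathcal R^f\psi,\psi\rangle=\tfrac14\bigl(-R_N+\langle\Ric_N,\tilde h\rangle+O(\epsilon^2)\bigr)|\psi|^2 .
$$
Adding $\frac14R_{\tilde g}|\psi|^2$ and using \eqref{eq:lin} gives the second estimate.
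\end{proof}

\begin{proposition}\label{prop:boundary}
For the metric $g$ and its outward unit normal $\nu$,
$$
\lim_{T\to\infty}\sum_\alpha\int_{\{\rho=T\}}\langle B(\psi_\alpha),\nu\rangle=\frac{\mass_p}4 .
$$
\end{proposition}
\begin{proof}
Let $T>2L$. Integrate \eqref{eq:Witten} for the metric $g_0+\chi_Lh$ over $\{\rho_0\le\rho\le T\}$, and sum over $\alpha$. The inner boundary term vanishes, and the outer one is that of $g$.

By Lemma \ref{lem:expansion} and \eqref{eq:lin}, the integrand is $\frac14\dv\U(\chi_Lh)+O(V\epsilon^2)$, and it vanishes for $\rho<L$. Passing to the volume form of $g_0$ costs $O(|h||\dv\U(\chi_Lh)|)$. This is again $O(V\epsilon^2)$, because for $\kappa=0$ the divergence of $\U$ involves only second derivatives. So the boundary term differs from $\frac14\int_{\{\rho=T\}}\U(h)(\partial_\rho)$ by at most $C\int_{\{\rho\ge L\}}V\epsilon^2$. Let $T\to\infty$ and then $L\to\infty$.
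\end{proof}

\section{Proofs of the spin theorems}\label{sec:spin}
Assume the hypotheses of Theorem \ref{thm:hyp} or of Theorem \ref{thm:flat}(i). Then $\mathcal P\ge0$ by Proposition \ref{prop:potential}. All norms in this section are $L^2$ norms on $M$.

\subsection{Nonnegativity}
\begin{lemma}\label{lem:dense}
The space $\hD(C_c^\infty)$ is dense in $L^2(W)$, and $\|\hD\varphi\|\ge\frac{r\kappa}2\|\varphi\|$ for $\varphi\in C_c^\infty$.
\end{lemma}
\begin{proof}
Since $M$ is complete, $D$ is essentially self-adjoint \cite{GL}. The operator $S$ is bounded and nonnegative. Taking the imaginary part of $(\hD\varphi,\varphi)$ in \eqref{eq:A} gives the inequality.

Let $\xi\in L^2$ be orthogonal to $\hD(C_c^\infty)$. Then $D\xi=-\frac{\ii\kappa}2(r+S)\xi\in L^2$, so $(D\xi,\xi)$ is real. For $\kappa>0$ this forces $\xi=0$. For $\kappa=0$ we have $D\xi=0$, and \eqref{eq:Witten} gives $\|\nabla(\eta\xi)\|\le\||d\eta|\,\xi\|$ for every cutoff function $\eta$. Hence $\xi$ is parallel. It vanishes because $M$ has infinite volume.
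\end{proof}

Put $\Psi_\alpha=\zeta\psi_\alpha$. By Lemma \ref{lem:expansion}, $\hn\Psi_\alpha\in L^2$. Let $u_\alpha=\Psi_\alpha+\varphi_\alpha$ with $\varphi_\alpha\in C_c^\infty$. Integrating \eqref{eq:Witten} over $M\setminus\{\rho>T\}$ and applying Proposition \ref{prop:boundary}, we obtain
\begin{equation}\label{eq:massformula}
\frac{\mass_p}4=\sum_\alpha\Bigl(\|\hn u_\alpha\|^2+\int_M\langle\mathcal Pu_\alpha,u_\alpha\rangle-\|\hD u_\alpha\|^2\Bigr).
\end{equation}
By Lemma \ref{lem:dense} there are sequences $\varphi_\alpha^\ell$ for which $\|\hD u_\alpha^\ell\|\to0$. Therefore $\mass_p\ge0$. If $\mass_p=0$, then in addition
\begin{equation}\label{eq:zero}
\|\hn u_\alpha^\ell\|\to0,\qquad\int_M\langle\mathcal Pu_\alpha^\ell,u_\alpha^\ell\rangle\to0 .
\end{equation}

\subsection{Rigidity in Theorem \ref{thm:hyp}}
Assume that $\mass_p=0$ and that the inequalities in (C) are strict.

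\emph{Step 1: $f$ is a Riemannian submersion.} By Lemma \ref{lem:dense}, each sequence $\varphi^\ell_\alpha$ converges in $L^2$. By \eqref{eq:zero}, the limits $u_\alpha\in\Psi_\alpha+L^2$ are $\hn$-parallel, hence smooth, and $\mathcal Pu_\alpha=0$.

The second term of \eqref{eq:norm} has mean zero over the directions $v$. So no nontrivial linear combination of the $\Psi_\alpha$ belongs to $L^2$. It follows that the $u_\alpha$ are linearly independent at every point.

Proposition \ref{prop:potential} gives $Su_\alpha=0$, and thus $y_au_\alpha=0$ for all $a$. Consequently every $\lambda_a$ equals $1$, and the $u_\alpha$ form a frame of the rank $q$ bundle $W_0=\ker S$.

\emph{Step 2: $df$ is parallel.} For a local section $Z$ of $f^*TN$ put $n(Z)=\ii c(df^*Z)+\bar c(Z)$. Then $n(Z)u_\alpha=0$. If $X^v$ denotes the component of $X$ in $\ker df$, we therefore have
\begin{equation}\label{eq:Killing}
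\nabla_Xu_\alpha=-\frac{\ii\kappa}2c(X^v)u_\alpha .
\end{equation}
The operators $n(Z)$ and $c(X^v)$ anticommute, so $n(Z)\nabla_Xu_\alpha=0$. Differentiating $n(Z)u_\alpha=0$ now gives $c\bigl((\nabla_Xdf^*)Z\bigr)u_\alpha=0$. Hence $\nabla df=0$.

By the de Rham theorem, the universal cover of $M$ is a product $\widetilde N\times F$, and $f$ lifts to the projection.

\emph{Step 3: $F=\mathbb H^r_\kappa$.} Let $X$ and $X'$ be tangent to $F$. By \eqref{eq:curv}, $\widehat R(X,X')$ is Clifford multiplication by a $2$-form on $F$. This $2$-form vanishes exactly when $R^F(X,X')$ agrees with the curvature tensor of constant curvature $-\kappa^2$. The operator $\widehat R(X,X')$ annihilates $W_0$, which is a non-zero module for the Clifford algebra of $TF$. A $2$-form acting trivially on such a module is zero, as one sees by taking commutators with vectors. So $F=\mathbb H^r_\kappa$.

\emph{Step 4: the deck group.} By \eqref{eq:Killing}, the Gram matrix $G=(\langle u_\alpha,u_{\alpha'}\rangle)$ lifts to a function on $\widetilde N\times F$ which depends only on the point of $F$. Along a geodesic of $F$ with unit velocity $v$ we have $u_\alpha(t)=\exp(-\frac{\ii\kappa t}2c(v))u_\alpha(0)$ in a parallel frame.

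The $u_\alpha(0)$ span $W_0$. So $G(t)=G(0)$ implies $\exp(-\ii\kappa t\,c(v))=\operatorname{Id}$ on $W_0$. As $\ii c(v)$ is a Hermitian involution, this forces $t=0$. Thus $G$ is injective on $F$.

Deck transformations preserve the splitting and $G$, so they act trivially on $F$. Hence $M=N'\times\mathbb H^r_\kappa$, and $f$ factors through a Riemannian covering $N'\to N$. This covering is trivial, because $f$ has a section contained in $\E$. Theorem \ref{thm:hyp} is proved.\qed

\subsection{Rigidity in Theorem \ref{thm:flat}(i)}
Let $\kappa=0$ and $\mass=0$. By \eqref{eq:zero} and Lemma \ref{lem:limit}, every parallel section of $W_0$ on the model is the limit at infinity of a parallel section of $W$ on $M$. Let $\psi$ be such a model section of unit length. Let $u$ and $u^\mu$ be the parallel sections asymptotic to $\psi$ and to $c(\partial_{x_\mu})\psi$. The $1$-forms
$$
\xi_\mu(X)=\operatorname{Re}\langle c(X)u,u^\mu\rangle
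$$
are parallel and tend to $dx_\mu$. Lemma \ref{lem:split} completes the proof.\qed

\section{Round fibers without a spin assumption}\label{sec:nonspin}
We use the following closed obstruction. Its proof rests on \cite{WWXZ} and \cite{BZ}.

\begin{theorem}[{\cite[Corollary 6.6]{GZhu}}]\label{thm:closed}
Let $k\ge2$. Let $X^{k+r}$ be a closed, connected, oriented Riemannian manifold with a smooth map of non-zero degree to $\mathbb S^k\times\mathbb T^r$ whose first component is $1$-Lipschitz. Then no smooth function $w$ on $X$ satisfies $R_X-2\Delta w-|\nabla w|^2>k(k-1)$.
\end{theorem}

Taking $w$ to be twice the logarithm of a first eigenfunction, we see that the quadratic form
$$
Q(u)=\int_X4|\nabla u|^2+\bigl(R_X-k(k-1)\bigr)u^2
$$
cannot be positive definite on such a manifold.

For the rest of this section we assume the hypotheses of Theorem \ref{thm:flat}(ii). We may suppose that $\mass$ is finite.

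\subsection{Compactification}
\begin{proposition}\label{prop:compactify}
We have $\mass\ge0$. If $\mass=0$, then $\Ric_g\ge0$.
\end{proposition}
\begin{proof}
Suppose not. If $\mass<0$, put $b=0$ and $\gamma=0$. Otherwise choose a compactly supported symmetric tensor $b\ge0$ with $\gamma=-\int_M\langle\Ric_g,b\rangle>0$. For small $t>0$, the function $w_t=R_{g+tb}-R_g$ is supported in $K=\operatorname{supp}b$ and satisfies
$$
|w_t|\le Ct,\qquad\int_Mw_t\,d\mathrm{vol}_{g+tb}=\gamma t+O(t^2).
$$

For large $L$, replace $g+tb$ on $\{\rho\ge L\}$ by $g_0+(1-\chi_L)h$. The map $f$ remains $1$-Lipschitz, because $b\ge0$ and because the condition is preserved under convex combinations of metrics. Remove the part of $\E$ lying outside $\mathbb S^k\times[-3L,3L]^r$, and identify opposite faces of the cube. We obtain a closed manifold $X_L$, and $(f,\zeta x)$ induces a map $X_L\to\mathbb S^k\times\mathbb T^r$ of degree $\pm1$.

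Let $\Omega_L=\{L\le\rho\le2L\}$. By \eqref{eq:lin}, the scalar curvature on $\Omega_L$ is
$$
k(k-1)+(1-\chi_L)\bigl(R_g-k(k-1)\bigr)+z_L,
$$
where
$$
z_L=\dv\U((1-\chi_L)h)-(1-\chi_L)\dv\U(h)+O(\epsilon^2).
$$
Extending $z_L$ by zero, we get $R_{X_L}-k(k-1)\ge w_t+z_L$. Moreover $|z_L|\le CL^{-\tau-2}$, and $\int z_L\to-\mass$ because $\dv\U(h)$ is integrable.

Given a function $u$ on $X_L$, let $\bar u$ be its mean over $\Omega_L$. The Poincar\'e inequality gives
$$
\|u-\bar u\|_{L^2(\Omega_L)}\le CL\|\nabla u\|,\qquad \|u-\bar u\|_{L^2(K)}\le C\|\nabla u\|,
$$
with $C$ independent of $L$ and $t$. For the second bound, note that the means over consecutive dyadic annuli of radius $s$ differ by at most $Cs^{1-r/2}\|\nabla u\|$. These differences are summable because $r\ge3$.

Now expand $u=\bar u+(u-\bar u)$ in $Q(u)$. Since $L^{-\tau-1+r/2}\to0$, we obtain
$$
Q(u)\ge\bigl(3-Ct-o(1)\bigr)\|\nabla u\|^2+\bigl(-\mass+\gamma t-Ct^2-o(1)\bigr)\bar u^2 ,
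$$
where $o(1)\to0$ as $L\to\infty$. Fix $t$ small, and then take $L$ large. The form $Q$ is then positive definite, contradicting Theorem \ref{thm:closed}.
\end{proof}

\subsection{The equality case}
Assume $\mass=0$, so that $\Ric_g\ge0$. For a function $u$, the vector field $Z(u)=\frac12\nabla|\nabla u|^2-\Delta u\,\nabla u$ satisfies
\begin{equation}\label{eq:Bochner}
\dv Z(u)=|\nabla^2u|^2-(\Delta u)^2+\Ric(\nabla u,\nabla u).
\end{equation}
We compute the flux of $\sum_\mu Z(x_\mu)$ as in Proposition \ref{prop:boundary}. For the metric $\tilde g=g_0+\tilde h$ we have $|\nabla^2x_\mu|=O(\epsilon)$ and
$$
\sum_\mu\Ric_{\tilde g}(\nabla x_\mu,\nabla x_\mu)=\sum_\mu\Bigl(\nabla^i\nabla_\mu\tilde h_{i\mu}-\tfrac12\Delta\tilde h_{\mu\mu}-\tfrac12\nabla_\mu\nabla_\mu\tr\tilde h\Bigr)+O(\epsilon^2).
$$
After integration over $\mathbb S^k$, the linear part on the right agrees with $\dv\U(\tilde h)+\frac12\Delta_x\tr_N\tilde h$. Taking $\tilde h=\chi_Lh$, we conclude that
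\begin{equation}\label{eq:flux}
\sum_\mu\int_{\{\rho=T\}}\langle Z(x_\mu),\nu\rangle=\mass+\frac12a(T)+o(1),\qquad a(T)=\int_{\{\rho=T\}}\partial_\rho\tr_Nh .
\end{equation}

By \eqref{eq:Bochner} and $\Ric_g\ge0$, the left hand side has a limit in $(-\infty,\infty]$. Hence so does $a(T)$. The mean of $\tr_Nh$ over $\{\rho=T\}$ tends to zero, and its derivative is a constant multiple of $T^{1-r}a(T)$. If the limit of $a(T)$ were non-zero, this mean would be at least $cT^{2-r}$ in absolute value. That is impossible, since $(k-1)\tr_Nh=\langle\beta,h\rangle$ is integrable by Lemma \ref{lem:mass}.

Thus the flux \eqref{eq:flux} tends to zero. For $u_\mu=\zeta x_\mu+v_\mu$ with $v_\mu\in C_c^\infty(M)$, it follows that
$$
\sum_\mu\|\nabla^2u_\mu\|^2\le\sum_\mu\|\Delta u_\mu\|^2 .
$$
A complete manifold of infinite volume has no non-zero $L^2$ harmonic function, so $\Delta(C_c^\infty)$ is dense in $L^2$. We can therefore choose the $v_\mu$ so that the right hand side tends to zero.

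Lemma \ref{lem:limit}, applied to $\sigma_0=d(\zeta x_\mu)$, provides parallel $1$-forms asymptotic to the $dx_\mu$. Lemma \ref{lem:split} then proves Theorem \ref{thm:flat}(ii).\qed

\section{Products and sharpness}\label{sec:examples}
\begin{proof}[Proof of Corollary \ref{cor:products}]
Choose a compact set $K\subset Y$ whose interior contains the projection of $\operatorname{supp}(g-g_0)$. Euclidean and hyperbolic spaces have closed oriented quotients of arbitrarily large injectivity radius, since cocompact lattices exist and are residually finite. So $Y$ covers a closed product $N$ into which $K$ embeds. This $N$ satisfies (C) with strict inequalities.

Transplant $g$ to $N\times\mathbb H^r_\kappa$. The resulting metric has zero mass. By Theorem \ref{thm:hyp}, the projection to $N$ is a Riemannian submersion with parallel differential, whose fibers have constant curvature $-\kappa^2$. These properties are local, so they also hold for the projection $(Y\times\mathbb H^r_\kappa,g)\to Y$. The de Rham theorem gives the claim.
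\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Write $g_H=(1+\kappa^2s^2)^{-1}ds^2+s^2g_{\mathbb S^{r-1}}$. Fix a non-zero function $\phi\ge0$ in $C_c^\infty((1,2))$, and put $w=1+\delta\phi(s)$. Consider the metrics
$$
g=w^2g_N+g_B,\qquad g_B=\frac{ds^2}{1+\kappa^2s^2-2z(s)s^{2-r}}+s^2g_{\mathbb S^{r-1}} .
$$
Their scalar curvature is
$$
R_g=-r(r-1)\kappa^2+2(r-1)s^{1-r}z'+\frac{k\theta}{w^2}-2k\frac{\Delta_Bw}w-k(k-1)\frac{|dw|_B^2}{w^2}.
$$
The condition $R_g=R_0$ is a first order linear equation for $z$, with leading coefficient $2(r-1)s^{1-r}+O(\delta)$. For small $\delta$, let $z$ be the solution which vanishes on $\{s\le1\}$. It is $O(\delta)$ together with its derivatives, and it is constant on $\{s\ge2\}$.

The metric $g$ is then smooth and complete. It is asymptotic to $g_0$ with $\tau=r$ if $\kappa>0$, and with $\tau=r-2$ if $\kappa=0$. Integrating \eqref{eq:lin} over $N\times H$ gives
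$$
\mass_o=2k\delta\,(\theta+r\kappa^2)\int_{N\times H}V\phi+O(\delta^2).
$$
If $\theta<-r\kappa^2$, take $\delta>0$ small. Then $w\ge1$, so the projection is $1$-Lipschitz. If $\theta>-r\kappa^2$, take $\delta<0$ small. The mass is negative in both cases.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} B. Ammann and N. Gro\ss e, \emph{Positive mass theorem for some asymptotically hyperbolic manifolds}, arXiv:1502.05227.
\bibitem{AD} L. Andersson and M. Dahl, \emph{Scalar curvature rigidity for asymptotically locally hyperbolic manifolds}, Ann. Global Anal. Geom. \textbf{16} (1998), 1--27.
\bibitem{Bartnik} R. Bartnik, \emph{The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. \textbf{39} (1986), 661--693.
\bibitem{BZ} Y. Bi and J. Zhu, \emph{Positive scalar curvature obstructions via singular dimension descent}, arXiv:2606.20528.
\bibitem{BG} J.-P. Bourguignon and P. Gauduchon, \emph{Spineurs, op\'erateurs de Dirac et variations de m\'etriques}, Comm. Math. Phys. \textbf{144} (1992), 581--599.
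\bibitem{CH} P. T. Chru\'sciel and M. Herzlich, \emph{The mass of asymptotically hyperbolic Riemannian manifolds}, Pacific J. Math. \textbf{212} (2003), 231--264.
\bibitem{Dai} X. Dai, \emph{A positive mass theorem for spaces with asymptotic SUSY compactification}, Comm. Math. Phys. \textbf{244} (2004), 335--345.
\bibitem{DS} X. Dai and Y. Sun, \emph{Compactification and positive mass theorem for fibered Euclidean end}, arXiv:2211.14713.
\bibitem{FSS} G. Frenck, T. Schick, and L. Sch\"onlinner, \emph{Scalar curvature rigidity for products of convex hypersurfaces and even dimensional manifolds}, arXiv:2607.09472.
\bibitem{GS} S. Goette and U. Semmelmann, \emph{Scalar curvature estimates for compact symmetric spaces}, Differential Geom. Appl. \textbf{16} (2002), 65--78.
\bibitem{GL} M. Gromov and H. B. Lawson, Jr., \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES \textbf{58} (1983), 83--196.
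\bibitem{HSS} T. Hao, Y. Shi, and Y. Sun, \emph{Llarull type theorems on complete manifolds with positive scalar curvature}, Trans. Amer. Math. Soc. \textbf{377} (2024), 7403--7420.
\bibitem{Listing} M. Listing, \emph{Scalar curvature rigidity of hyperbolic product manifolds}, Math. Z. \textbf{247} (2004), 581--594.
\bibitem{Llarull} M. Llarull, \emph{Sharp estimates and the Dirac operator}, Math. Ann. \textbf{310} (1998), 55--71.
\bibitem{LZ} S. Lockman and R. Zeidler, \emph{Scalar curvature rigidity for products of convex hypersurfaces}, arXiv:2606.15710.
\bibitem{Lohkamp} J. Lohkamp, \emph{Scalar curvature and hammocks}, Math. Ann. \textbf{313} (1999), 385--407.
\bibitem{Minerbe} V. Minerbe, \emph{A mass for ALF manifolds}, Comm. Math. Phys. \textbf{289} (2009), 925--955.
\bibitem{MinOo} M. Min-Oo, \emph{Scalar curvature rigidity of asymptotically hyperbolic spin manifolds}, Math. Ann. \textbf{285} (1989), 527--539.
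\bibitem{WWXZ} G. Wang, J. Wang, Z. Xie, and B. Zhu, \emph{Scalar-mean rigidity theorem and Llarull's theorem for nonspin manifolds}, arXiv:2609.15907.
\bibitem{Wang} X. Wang, \emph{The mass of asymptotically hyperbolic manifolds}, J. Differential Geom. \textbf{57} (2001), 273--299.
\bibitem{Witten} E. Witten, \emph{A new proof of the positive energy theorem}, Comm. Math. Phys. \textbf{80} (1981), 381--402.
\bibitem{GZhu} G. Zhu, \emph{A Llarull type theorem on complete noncompact manifolds}, arXiv:2609.20498.
\bibitem{JZhu} J. Zhu, \emph{Rigidity results for complete manifolds with nonnegative scalar curvature}, J. Differential Geom. \textbf{125} (2023), 623--644.
\end{thebibliography}
\end{document}
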